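\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\F}{\mathcal F}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\it Step~#1.} \emph{#2}\par\nopagebreak\noindent\ignorespaces}

\title{A short proof of the piecewise linear approximation of bi-Lipschitz curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pratelli and Radici proved that an $L$-biLipschitz planar curve is a uniform limit of piecewise linear $(L+\eps)$-biLipschitz curves with the same endpoints. We give a short proof of this theorem, which uses only the triangle inequality and the existence of a maximum on a compact subset of $\R^n$. The proof works in every normed space, does not increase the Lipschitz constant, and bounds the number of pieces explicitly. The last section covers closed curves.
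\end{abstract}

\maketitle

\section{Introduction}

The Ball--Evans problem, which comes from nonlinear elasticity, asks whether Sobolev homeomorphisms can be approximated by smooth or piecewise affine ones. Constructions in the plane, such as the one of Daneri and Pratelli~\cite{DP} for bi-Lipschitz maps, often treat the edges of a grid before its cells. This leads to a question about curves: how much of the bi-Lipschitz constant must be lost when a curve is replaced by a nearby polygon? Interpolating on a fine partition does not settle the matter, because two sides of the resulting polygon may come very close to each other, or even cross.

In~\cite[Lemma~5.5]{DP} an $L$-biLipschitz curve is approximated by $4L$-biLipschitz polygons. Pratelli and Radici~\cite{PR} lowered the constant to $L+\eps$, and theirs is the only proof of this result that we know. They first straighten the curve around Lebesgue points of its derivative. On the remaining intervals they replace it by the solution of a constrained shortest path problem, and the longest part of their paper shows that this solution is of class ${\rm C}^1$. A further interpolation and a change of parameter complete the construction.

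Our purpose is to prove their theorem with no differentiation, no regularity theory and no change of parameter. Throughout the paper, $(X,|\cdot|)$ is a real normed space; the setting of~\cite{PR} is the Euclidean plane $X=\R^2$.

\begin{definition}
Given $L\geq 1$, a map $f:[0,1]\to X$ is called \emph{$L$-biLipschitz} when
\[
\frac{|t-s|}L\leq |f(t)-f(s)|\leq L|t-s| \qquad \text{for all } s,\,t\in[0,1]\,.
\]
\end{definition}

\begin{theorem}\label{main}
For every $L$-biLipschitz map $\varphi:[0,1]\to X$ and every $\eps>0$, one can find a finitely piecewise linear map $\varphi_\eps:[0,1]\to X$ with
\begin{equation}\label{close}
\varphi_\eps(0)=\varphi(0)\,,\qquad \varphi_\eps(1)=\varphi(1)\,,\qquad \|\varphi-\varphi_\eps\|_{L^\infty}\leq\eps\,,
\end{equation}
and
\begin{equation}\label{bounds}
\frac{|t-s|}{L+\eps}\leq |\varphi_\eps(t)-\varphi_\eps(s)|\leq L|t-s| \qquad \text{for all } s,\,t\in[0,1]\,.
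\end{equation}
In particular, $\varphi_\eps$ is $(L+\eps)$-biLipschitz.
\end{theorem}

The idea is to interpolate first and to repair the polygon afterwards. Call an interval slow if the chord of the polygon over it has speed at most $m=1/(L+\eps)$. We choose disjoint slow intervals with the largest possible total length, and we replace the polygon by its chord on each of them. Maximality gives the lower bound in~\eqref{bounds}. Since $m<1/L$, all slow intervals are short, and this gives~\eqref{close}.

The model for this procedure is the classical extraction of an arc from a path by deleting a maximal family of loops, for which see~\cite{Br}: loops are the slow intervals for $m=0$. Chord replacement combined with an extremal choice is also the tool of~\cite[Section~3]{PR}, and our estimate~\eqref{push} has a counterpart in the proof of Lemma~3.4 there. In that paper, however, one minimizes length among curves that already satisfy a lower bound, whereas here the lower bound is the outcome of the maximization. Another straightening procedure, valid in geodesic spaces but with a constant that depends on the accuracy, is in~\cite[Lemma~4.1]{HVZ}; it quantifies an argument of Lytchak and Wenger. No result from these papers is used below.

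Section~\ref{sect2} explains how to repair a polygon, and Section~\ref{sect3} deduces Theorem~\ref{main}. In Section~\ref{sect4} the same argument gives the version for closed curves.

\subsection{Notation}

As in~\cite{PR}, ``linear'' means affine. A continuous map is \emph{finitely piecewise linear} if its domain is divided into finitely many intervals, the \emph{pieces}, on each of which it is linear. The \emph{speed} of a map $f$ which is linear on $[a,b]$ is $|f(b)-f(a)|/(b-a)$.

By a \emph{family} we mean a finite, possibly empty, set of intervals $[a,b]\subseteq[0,1]$, with $a<b$, whose interiors are pairwise disjoint. Given a family $\F$ and $f:[0,1]\to X$, we write $f_\F$ for the map which is linear on each member of $\F$ and equals $f$ outside the open intervals $(a,b)$, $[a,b]\in\F$. It has the same endpoints as $f$, and it is finitely piecewise linear if $f$ is. If $f$ is $L$-Lipschitz and all members of $\F$ have length at most $\eta$, then
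\begin{equation}\label{chord}
f_\F \text{ is $L$-Lipschitz}\qquad\text{and}\qquad \|f-f_\F\|_{L^\infty}\leq L\eta\,.
\end{equation}
Indeed, $f_\F$ is $L$-Lipschitz on each of finitely many closed intervals covering $[0,1]$. Moreover, for $t\in[a,b]\in\F$ the point $f_\F(t)$ is a convex combination of $f(a)$ and $f(b)$, both of which lie within $L\eta$ of $f(t)$.

\section{The ``slow intervals''}\label{sect2}

The following statement is the core of the proof. Notice that the polygon in it is allowed to intersect itself.

\begin{prop}\label{repair}
Let $m>0$, and let $\psi:[0,1]\to X$ be finitely piecewise linear, with speed greater than $m$ on each piece and with $|\psi(1)-\psi(0)|>m$. Then there is a family $\F$, each of whose members $[a,b]$ satisfies
\begin{equation}\label{slow}
|\psi(b)-\psi(a)|\leq m(b-a)\,,
\end{equation}
such that $|\psi_\F(t)-\psi_\F(s)|\geq m|t-s|$ for all $s,\,t\in[0,1]$.
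\end{prop}

We fix such $m$ and $\psi$ for the rest of the section, and we begin by selecting the family.

\begin{definition}
An interval $[a,b]\subseteq[0,1]$ with $a<b$ is \emph{slow} if~\eqref{slow} holds.
\end{definition}

\begin{lemma}\label{optimal}
Among the families of slow intervals there is one of largest total length, and it can be chosen with pairwise disjoint members.
\end{lemma}

\begin{proof}
Let $N$ be the number of pieces of $\psi$. No piece contains a slow interval, so every slow interval has one of the $N-1$ breakpoints in its interior. Hence a family of slow intervals has fewer than $N$ members. Up to adding or discarding degenerate intervals, these families are therefore described by the points of the nonempty compact subset of $\R^{2N}$ defined by
\[
0\leq a_1\leq b_1\leq \dots\leq a_N\leq b_N\leq 1\,,\qquad |\psi(b_i)-\psi(a_i)|\leq m(b_i-a_i)\quad\text{for all } i\,.
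\]
On this set, $\sum_i(b_i-a_i)$ attains its maximum. If $[a,b]$ and $[b,c]$ are slow, then so is $[a,c]$ by the triangle inequality. We can thus merge members that touch, without changing the total length, until all members are disjoint.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{repair})]
Take $\F$ from Lemma~\ref{optimal} and put $g=\psi_\F$. Suppose that for some $s<t$
\begin{equation}\label{fail}
|g(t)-g(s)|<m(t-s)\,.
\end{equation}
By~\eqref{slow}, the speed of $g$ on each member of $\F$ is at most $m$. So, if $s$ lies in a member $[a,b]$, then
\begin{equation}\label{push}
|g(t)-g(a)|\leq |g(t)-g(s)|+m(s-a)<m(t-a)\,,
\end{equation}
and we may replace $s$ by $a$ in~\eqref{fail}. In the same way, if $t$ lies in a member, we may replace it by the right endpoint of that member. After these replacements $g=\psi$ at $s$ and at $t$, so that
\begin{equation}\label{strict}
|\psi(t)-\psi(s)|<m(t-s)\,.
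\end{equation}
Furthermore, since the members of $\F$ are pairwise disjoint, each of them is now either contained in $[s,t]$ or at positive distance from it.

By~\eqref{strict} and the assumption on $\psi$, we have $[s,t]\neq[0,1]$. As~\eqref{strict} is a strict inequality, we can enlarge $[s,t]$ slightly to a slow interval $J\subseteq[0,1]$ which still misses all the members outside $[s,t]$. Remove from $\F$ the members contained in $[s,t]$, if any, and add $J$. The removed length is at most $t-s$, while $J$ is longer than $t-s$. This contradicts the maximality of $\F$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sect3}

It remains to apply Proposition~\ref{repair} to a polygon inscribed in $\varphi$, and to check that the repair moves this polygon very little.

\begin{proof}[Proof of Theorem~\ref{main}]
Set $m=1/(L+\eps)$ and $\kappa=1/L-m>0$, and take an integer
\begin{equation}\label{defN}
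N\geq \frac 1\eps\bigg(L+\frac{2L^2}\kappa\bigg)\,.
\end{equation}

\step{I}{The construction.}
Let $\psi$ be the linear interpolation of $\varphi$ at the points $i/N$, $0\leq i\leq N$. By~\eqref{chord}, $\psi$ is $L$-Lipschitz and $\|\varphi-\psi\|_{L^\infty}\leq L/N$. Since $\varphi$ is $L$-biLipschitz, both $|\psi(1)-\psi(0)|$ and the speed of $\psi$ on each piece are at least $1/L>m$. Let $\F$ be given by Proposition~\ref{repair}, and define $\varphi_\eps=\psi_\F$. This map is finitely piecewise linear and has the same endpoints as $\varphi$. The lower bound in~\eqref{bounds} is the conclusion of the proposition, and the upper bound follows from~\eqref{chord}.

\step{II}{The uniform estimate.}
If $[a,b]$ is slow, then
\begin{equation}\label{short}
\frac{b-a}L\leq|\varphi(b)-\varphi(a)|\leq|\psi(b)-\psi(a)|+\frac{2L}N\leq m(b-a)+\frac{2L}N\,,
\end{equation}
that is, $b-a\leq\eta:=2L/(\kappa N)$. By~\eqref{chord} and~\eqref{defN} we conclude that
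\[
\|\varphi-\varphi_\eps\|_{L^\infty}\leq\|\varphi-\psi\|_{L^\infty}+\|\psi-\psi_\F\|_{L^\infty}\leq\frac LN+L\eta\leq\eps\,.\qedhere
\]
\end{proof}

\begin{remark}
Each member of $\F$ removes at least one of the $N-1$ breakpoints of $\psi$ and creates at most two, so $\varphi_\eps$ has at most $2N-1$ pieces. For $\eps\leq1$, condition~\eqref{defN} holds with $N=\lceil 5L^4/\eps^2\rceil$. Hence $10L^4/\eps^2+1$ pieces are enough, whatever the curve and the space $X$.
\end{remark}

The construction also yields~\cite[Corollary~4.1]{PR}.

\begin{corollary}
In Theorem~\ref{main}, suppose that $\varphi$ is linear on $[0,a]$ and on $[1-a,1]$, and let $0<a'<a$. Then one can require in addition that $\varphi_\eps=\varphi$ on $[0,a']\cup[1-a',1]$.
\end{corollary}

\begin{proof}
Take $N$ so large that also $a'+\eta\leq a-1/N$. On $[0,a-1/N]$ we have $\psi=\varphi$, so this interval contains no slow interval. Since slow intervals have length at most $\eta$, none of them meets $[0,a']$, and therefore $\varphi_\eps=\psi=\varphi$ there. The other end is symmetric.
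\end{proof}

\section{Generalization to $\Sone$}\label{sect4}

We now recover~\cite[Theorem~5.2]{PR}, again in any normed space. We identify maps on $\Sone$ with $2\pi$-periodic maps on $\R$, and we call such a map finitely piecewise linear if it is so on $[0,2\pi]$. The bi-Lipschitz property on $\Sone$ refers to the Euclidean distance $d(s,t)=|e^{it}-e^{is}|$. The proof applies equally to the arc length distance.

\begin{theorem}\label{main2}
For every $L$-biLipschitz map $\varphi:\Sone\to X$ and every $\eps>0$, one can find a finitely piecewise linear $(L+\eps)$-biLipschitz map $\varphi_\eps:\Sone\to X$ with $\|\varphi-\varphi_\eps\|_{L^\infty}\leq\eps$.
\end{theorem}

\begin{proof}
Choose $\lambda\in(0,1)$ such that $m:=\lambda^2/L\geq1/(L+\eps)$, and put $\kappa=\lambda/L-m>0$. Then choose $\theta\in(0,1/2)$ such that
\begin{equation}\label{theta}
\lambda(t-s)\leq d(s,t)\leq t-s\qquad\text{whenever } 0\leq t-s\leq4\theta\,.
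\end{equation}
As a map on $\R$, $\varphi$ is $L$-Lipschitz, and $|\varphi(t)-\varphi(s)|\geq\lambda(t-s)/L$ for $s,\,t$ as in~\eqref{theta}. For a large integer $N$, set
\[
h=\frac{2\pi}N\,,\qquad \eta=\frac{2Lh}\kappa\,,\qquad \delta=L(h+\eta)\,.
\]
These numbers tend to $0$ as $N\to\infty$, and we assume that $h,\,\eta\leq\theta$.

\step{I}{The construction.}
Let $\psi$ be the linear interpolation of $\varphi$ at the points of $h\Z$. It is periodic and $L$-Lipschitz on $\R$, it satisfies $\|\varphi-\psi\|_{L^\infty}\leq Lh$, and its speed on each piece is at least $\lambda/L>m$. Call an arc $[a,b]$ of $\Sone$ slow if $0<b-a\leq4\theta$ and~\eqref{slow} holds. As in~\eqref{short}, a slow arc satisfies $\lambda(b-a)/L\leq m(b-a)+2Lh$, so its length is in fact at most $\eta\leq\theta$.

Every slow arc has one of the $N$ breakpoints in its interior. Hence a family of slow arcs with disjoint interiors has at most $N$ members, and by compactness there is such a family $\F$ of largest total length. The union of two members that touch is an arc of length at most $2\theta$ satisfying~\eqref{slow}, so it is slow. By merging, we may thus assume that the members of $\F$ are pairwise disjoint. Let $\varphi_\eps$ be obtained from $\psi$ by linear interpolation on each member of $\F$. This map is finitely piecewise linear. As in~\eqref{chord}, it is $L$-Lipschitz on $\R$ and $\|\varphi-\varphi_\eps\|_{L^\infty}\leq\delta$.

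\step{II}{Nearby points.}
Let $0<t-s\leq\theta$, and suppose that $|\varphi_\eps(t)-\varphi_\eps(s)|<m(t-s)$. Moving $s$ and $t$ outwards as in~\eqref{push}, we obtain an arc of length at most $\theta+2\eta\leq3\theta$ which satisfies~\eqref{strict}, and which contains every member of $\F$ that it meets. A slightly longer arc is slow and meets no further member. Exchanging it for the members that it contains increases the total length, which is impossible. Therefore, by~\eqref{theta},
\[
m\,d(s,t)\leq m(t-s)\leq|\varphi_\eps(t)-\varphi_\eps(s)|\leq L(t-s)\leq\frac L\lambda\,d(s,t)\,.
\]
Since $m\geq1/(L+\eps)$ and $L/\lambda\leq1/m\leq L+\eps$, these are the required bounds.

\step{III}{Distant points.}
Any other pair of distinct points of $\Sone$ can be represented by $s,\,t$ with $\theta<t-s\leq\pi$. Then $d(s,t)\geq d(0,\theta)\geq\lambda\theta$, and so
\[
\frac1L-\frac{2\delta}{\lambda\theta}\leq\frac{|\varphi_\eps(t)-\varphi_\eps(s)|}{d(s,t)}\leq L+\frac{2\delta}{\lambda\theta}\,.
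\]
The constants $\lambda$ and $\theta$ do not depend on $N$. For $N$ large enough, the left side is thus at least $1/(L+\eps)$, the right side is at most $L+\eps$, and $\delta\leq\eps$.
\end{proof}

\end{document}
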